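\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Inertial manifolds for the Navier--Stokes-$\alpha$ and Leray-$\alpha$ models: a counterexample via bilinear control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the three-dimensional periodic Navier--Stokes-$\alpha$ and Leray-$\alpha$ models need not have an inertial manifold when the external force depends on time. For every viscosity and filter width, we construct a force, bounded with all its derivatives, and two distinct bounded complete solutions which approach each other faster than any exponential. At suitable times these solutions share arbitrarily many lower Fourier modes. The construction works for filters of any order and for the dissipation $(-\Delta)^{\beta}$ with $1\le\beta<3/2$. For $\beta\ge3/2$ such pairs of solutions do not exist.
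\end{abstract}

\tableofcontents

\section{Introduction}

Regularizations of the Navier--Stokes equations are meant to reduce the number of degrees of freedom of a turbulent flow. The strongest form of such a reduction is an \textit{inertial manifold}, a notion due to C.~Foias, G.R.~Sell and R.~Temam \cite{FST}. This is a finite-dimensional invariant Lipschitz graph which attracts all trajectories exponentially, so that the limit dynamics is governed by an ordinary differential equation. An account of the theory can be found in the survey of S.~Zelik \cite{Zelik}.

We consider, on the torus $\T^{3}=(\R/2\pi\Z)^{3}$, the equations
\begin{equation}\label{eq:model}
\begin{split}
&\partial_{t}u+\nu(-\Delta)^{\beta}u+(\bar u\cdot\nabla)u+\sigma\sum_{i=1}^{3}u_{i}\nabla\bar u_{i}+\nabla\pi=f(t,x),\\
&\operatorname{div}u=0,\qquad \bar u=(1-\alpha^{2}\Delta)^{-\theta}u,
\end{split}
\end{equation}
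where $\nu,\alpha,\theta>0$, $\beta\ge1$ and $\sigma\in\{0,1\}$. The classical case is $\beta=\theta=1$. Then $\sigma=1$ gives the \textit{Navier--Stokes-$\alpha$ model}\footnote{It is also known as the viscous Camassa--Holm equations or the LANS-$\alpha$ model.} and $\sigma=0$ gives the \textit{Leray-$\alpha$ model}. Both are globally well-posed and, for steady forces, have finite-dimensional global attractors (see C.~Foias, D.D.~Holm and E.S.~Titi \cite{FHT}; A.~Cheskidov et al. \cite{CHOT}).

Inertial manifolds are known for related models in which the filter acts on the \textit{advected} field. In two dimensions they were constructed by M.~Abu Hamed, Y.~Guo and E.S.~Titi \cite{AGT}. In three dimensions, A.~Kostianko \cite{Kostianko} treated the nonlinearity $(u\cdot\nabla)\bar u$ by the Spatial Averaging Principle of J.~Mallet-Paret and G.R.~Sell \cite{MS}, and A.~Kostianko et al. \cite{KLSZ} reached the line $\beta+\theta=3/2$ for it. Without a filter, C.G.~Gal and Y.~Guo \cite{GG} obtained inertial manifolds for $\beta\ge3/2$, and R.-N.~Wang, J.-C.~Zhao and A.~Miranville \cite{WZM} covered time-dependent forces in the same range. In \eqref{eq:model} only the \textit{advecting} field is filtered, so the nonlinearity still loses a derivative. To our knowledge, neither existence nor nonexistence of inertial manifolds has been established for the two classical models.

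In the present paper we give a negative answer in the class of smooth time-dependent forces. For all $\nu,\alpha,\theta>0$, both values of $\sigma$ and all $1\le\beta<3/2$, we find a force and two distinct solutions of \eqref{eq:model}, all bounded on $\R\times\T^{3}$ with all derivatives, such that the solutions converge to each other superexponentially (see Theorem \ref{th:main}). This excludes inertial manifolds over any finite-dimensional subspace and in any Sobolev space (see Corollary \ref{cor:main}). For $\beta\ge3/2$ no such pair exists (see Theorem \ref{th:sharp}). Hence, in contrast with \cite{KLSZ}, no strengthening of the filter lowers the critical exponent. Time dependence of the force is essential for our argument, and we do not settle the case of steady forces.

Superexponential convergence was used as an obstruction to inertial manifolds by A.~Eden, V.~Kalantarov and S.~Zelik \cite{EKZ} and by A.~Kostianko and S.~Zelik \cite{KZ}, who designed nonlinearities for this purpose. The closest work to ours is that of K.~Rowan \cite{Rowan} on passive scalars. He obtained superexponential decay with a Lipschitz velocity on $\T^{3}$ and with a velocity uniformly smooth in space on $\T^{4}$. From his four-dimensional example we take the overall scheme: a shear flow of low frequency moves the solution to a higher Fourier shell, and then an arbitrarily weak control followed by waiting selects a convenient, slightly lower mode.

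Three further ingredients are needed here. In the absence of a fourth coordinate, suitable modes have to be found arithmetically, and we use the large sieve for this. The solution has to be bounded in the past and the shear has to be smooth in time, which we achieve by two indefinite quadratic functionals. Finally, the equation is a nonlocal vector one, and we have to prove that all its lower modes can be controlled.

The plan of the paper is the following. Section \ref{sec:prelim} reduces the problem to a bilinear control system (see Section \ref{sec:linear}) and contains the arithmetic part (see Section \ref{sec:arith}). Section \ref{sec:planar} deals with planar perturbations of shear flows. In Section \ref{sec:control} we control the lower modes. Section \ref{sec:main} contains the counterexample and the proof of its sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{The equation for differences as a control system}\label{sec:linear}

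Let $\Hs$ be the space of real divergence-free $L_{2}$ vector fields on $\T^{3}$ with zero mean. Its inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$ are taken with respect to the normalized measure. Put $A:=-\Delta$, and let $\Hs^{s}$, $s\in\R$, be the Sobolev scale with the norms $|u|_{s}:=|A^{s/2}u|$. We write
\[
\mu(\lambda):=\nu\lambda^{\beta},\qquad F(\lambda):=(1+\alpha^{2}\lambda)^{-\theta},\qquad \cA:=\mu(A),\qquad \bar u=F(A)u.
\]
A \textit{shell} is a set of frequencies $\zeta\in\Z^{3}$ with a fixed value of $|\zeta|^{2}$. By $P_{<m}$ we denote the orthogonal projector onto the frequencies with $|\zeta|^{2}<m$.

Let $\Pi$ be the orthogonal projector from $L_{2}$ onto $\Hs$ and put
\[
B(v,w):=\Pi\Big((\bar v\cdot\nabla)w+\sigma\sum_{i}w_{i}\nabla\bar v_{i}\Big),\qquad C(v,w):=B(v,w)+B(w,v).
\]
Then \eqref{eq:model} takes the form
\begin{equation}\label{eq:abstract}
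\partial_{t}u+\cA u+B(u,u)=f(t).
\end{equation}
Let $C^{\infty}_{b}$ be the space of smooth fields on $\R\times\T^{3}$ which belong to $\Hs$ at each time and have finite norms $\|\cdot\|_{C^{r}}$ in $C^{r}(\R\times\T^{3})$ for all $r$.

Our main object is the equation
\begin{equation}\label{eq:linear}
\partial_{t}w+\cA w+C(v(t),w)=0,
\end{equation}
in which $v$ is regarded as a control. If $v,w\in C^{\infty}_{b}$ satisfy \eqref{eq:linear}, then both $v+w$ and $v-w$ solve \eqref{eq:abstract} with the same force
\begin{equation}\label{eq:force}
f:=\partial_{t}v+\cA v+B(v,v)+B(w,w)\in C^{\infty}_{b}.
\end{equation}
Conversely, the half-sum and the half-difference of two solutions of \eqref{eq:abstract} satisfy \eqref{eq:linear}.

For smooth $v$, the operator $C(v,\cdot)$ is bounded from $\Hs^{s+1}$ to $\Hs^{s}$ for every $s$, while $\cA$ has order $2\beta\ge2$. Therefore, for $v\in C^{\infty}_{b}$, iteration of the Duhamel formula defines the evolution operators $U_{v}(t,s)$, $t\ge s$, of \eqref{eq:linear} in $\Hs$. They have the following standard properties.
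\begin{enumerate}
\item[(U1)] The norms of $U_{v}(t,s)$ are bounded when $t-s$ is bounded and $v$ ranges over a bounded subset of $C^{\infty}_{b}$.
\item[(U2)] Smooth data give smooth solutions, and $U_{v}(t+1,t)$ is bounded from $\Hs$ to each $\Hs^{s}$ uniformly in $t$.
\item[(U3)] If $v$ depends affinely on finitely many parameters, then $U_{v}(t,s)$ is a smooth function of them in the operator norm.
\item[(U4)] The adjoint $U_{v}(t,s)^{*}$ is injective.
\end{enumerate}
The last property is the backward uniqueness theorem for the inequality $|\partial_{t}\varphi+\cA\varphi|\le K|\cA^{1/2}\varphi|$ (see Section III.6 in \cite{Temam}), applied to the adjoint equation.

\subsection{Orthogonal pairs in the integer lattice}\label{sec:arith}

We need lattice vectors with almost prescribed length which are orthogonal to a very short lattice vector. The first lemma is a variant of Dirichlet's argument for the Three Squares Theorem.

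\begin{lemma}\label{lem:lattice}
Let $n$ and $\ell$ be coprime positive integers such that $-\ell$ is a square modulo $n$ and $-n$ is a square modulo $\ell$. Then there exist $k,p\in\Z^{3}$ such that $|k|^{2}=n$, $|p|^{2}=\ell$, $k\cdot p=0$ and $k$ is primitive.
\end{lemma}
\begin{proof}
Let $s^{2}\equiv-\ell\pmod n$ and $t^{2}\equiv-n\pmod\ell$. Take orthogonal vectors $k,p,r\in\R^{3}$ with squared lengths $n$, $\ell$, $n\ell$ and put
\[
g_{1}:=\frac{sk+r}{n},\qquad g_{2}:=\frac{tp+r}{\ell}.
\]
We have $|g_{1}|^{2}=(s^{2}+\ell)/n$, $|g_{2}|^{2}=(t^{2}+n)/\ell$ and $g_{1}\cdot g_{2}=1$. The products of $g_{1}$ and $g_{2}$ with $k,p,r$ are also integers. So these five vectors generate an integral lattice $\Lambda$. The sublattice generated by $k,p,r$ has covolume $n\ell$. Its index in $\Lambda$ is $n\ell$, since $g_{1}$ and $g_{2}$ have the coprime orders $n$ and $\ell$ in the quotient. Hence $\Lambda$ is unimodular.

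Every positive definite integral unimodular lattice of rank three is isometric to $\Z^{3}$ (see \cite{Cassels}). The vector $k$ is primitive in $\Lambda$ because $k\cdot g_{1}=s$ and $k\cdot k=n$ are coprime.
\end{proof}

We will use two classical results. The first is a consequence of the Fundamental Lemma of sieve theory (see Chapter 2 in \cite{HR}). There are constants $c_{*}>0$ and $s_{*}\ge1$ such that, for all large $z$, any interval of length $Y\ge z^{s_{*}}$ contains at least $c_{*}Y/\log z$ integers $n\equiv1\pmod4$ without prime factors below $z$. The second is the Large Sieve Inequality (see Theorem 7.13 in \cite{IK}):
\begin{equation}\label{eq:largesieve}
\sum_{\chi}\Big|\sum_{j\le J}a_{j}\chi(j)\Big|^{2}\le(J+Q^{2})\sum_{j\le J}|a_{j}|^{2},
\end{equation}
where $\chi$ runs over the primitive Dirichlet characters of conductor at most $Q$. Its use below goes back to the work of Yu.V.~Linnik on the least quadratic nonresidue (see Chapter 7 in \cite{IK}).

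\begin{proposition}\label{prop:arith}
Let $0<\varepsilon<1$. For every sufficiently large $N$ there exist a primitive $k\in\Z^{3}$ and a nonzero $p\in\Z^{3}$ such that
\[
k\cdot p=0,\qquad N<|k|^{2}\le N+N^{\varepsilon},\qquad |p|^{2}\le N^{\varepsilon}.
\]
\end{proposition}
\begin{proof}
Put $\delta:=\varepsilon/s_{*}$ and $z:=N^{\delta}$. Let $\mathcal{N}$ be the set of $n\equiv1\pmod 4$ in $(N,N+N^{\varepsilon}]$ without prime factors below $z$. Then $\#\mathcal{N}\ge c_{*}N^{\varepsilon}/\log z$, and each $n\in\mathcal{N}$ has at most $\omega:=\lceil2/\delta\rceil$ prime factors.

Let $\mathcal{P}$ be the set of odd primes below $z$ and put $S(\chi):=\sum_{\ell\in\mathcal{P}}\chi(\ell)$. Call a primitive character of conductor at most $8N$ \textit{exceptional} if $|S(\chi)|>\eta\,\#\mathcal{P}$, where $\eta:=2^{-\omega-1}$. For $r:=\lceil3/\delta\rceil$ and large $N$ we have $z^{r}\ge(8N)^{2}$. Moreover, $S(\chi)^{r}=\sum_{j\le z^{r}}a_{j}\chi(j)$ with $0\le a_{j}\le r!$ and $\sum a_{j}=(\#\mathcal{P})^{r}$. By \eqref{eq:largesieve}, the number of exceptional characters is at most
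\[
2\,r!\,\eta^{-2r}(z/\#\mathcal{P})^{r}=O((\log N)^{r}).
\]
Remove from $\mathcal{N}$ the multiples of all $d\ge z$ such that $d$ or $4d$ is the conductor of an exceptional character. This removes $O(N^{\varepsilon-\delta}(\log N)^{r})$ numbers. Thus, for large $N$, some $n\in\mathcal{N}$ remains.

Let $\chi_{4}$ be the nonprincipal character modulo $4$. For large $N$ it is not exceptional, by the Prime Number Theorem for progressions. Consider the sum
\[
\Sigma:=\sum_{\ell\in\mathcal{P}}(1+\chi_{4}(\ell))\prod_{q\mid n}\Big(1+\Big(\frac{-\ell}{q}\Big)\Big),
\]
where $q$ runs over the prime divisors of $n$. Expanding it, we get $\#\mathcal{P}$ and fewer than $2^{\omega+1}$ terms $\pm S(\chi)$. Here $\chi$ is $\chi_{4}$ or a primitive character of conductor $d$ or $4d$ with $d\mid n$ and $d\ge z$. None of these characters is exceptional, so $\Sigma>0$.

Consequently, there is a prime $\ell<z$ such that $\ell\equiv1\pmod4$ and $-\ell$ is a nonzero square modulo each prime divisor of $n$. Since $n$ is odd, $-\ell$ is a square modulo $n$. Since $n\equiv\ell\equiv1\pmod4$, quadratic reciprocity gives $(\frac{-n}{\ell})=(\frac{-\ell}{n})=1$. It remains to apply Lemma \ref{lem:lattice}.
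\end{proof}

For nonzero orthogonal $k,p\in\Z^{3}$ we always write $n:=|k|^{2}$ and $\ell:=|p|^{2}$. We call the pair $(k,p)$ \textit{admissible} if $k$ is primitive, $n\ge10^{8}$ and $\ell^{2}\le n$. In this case $\ell/n\le10^{-4}$.

\begin{corollary}\label{cor:chain}
There exist admissible pairs $(k_{j},p_{j})$, $j\ge1$, such that $n_{j}:=|k_{j}|^{2}$ and $\ell_{j}:=|p_{j}|^{2}$ satisfy
\begin{equation}\label{eq:chainpairs}
n_{j}<n_{j+1}<n_{j}+\ell_{j}\quad\text{and}\quad\lim_{j\to\infty}\frac{\log\ell_{j}}{\log n_{j}}=0.
\end{equation}
\end{corollary}
\begin{proof}
There are $n_{0}\ge10^{8}$ and a function $\varepsilon(N)\le1/4$ tending to zero such that the conclusion of Proposition \ref{prop:arith} holds with $\varepsilon=\varepsilon(N)$ for all $N\ge n_{0}$. Applying it successively with $N=n_{j-1}$, we get pairs $(k_{j},p'_{j})$. Let $p_{j}$ be the least positive integer multiple of $p'_{j}$ with $|p_{j}|^{2}>n_{j+1}-n_{j}$. Then
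\[
\ell_{j}\le\max\{|p'_{j}|^{2},\,4(n_{j+1}-n_{j})\}\le4n_{j}^{\max\{\varepsilon(n_{j-1}),\,\varepsilon(n_{j})\}},
\]
which gives both $\ell_{j}^{2}\le n_{j}$ and the limit.
\end{proof}

\section{Planar case: shear flows and quadratic cones}\label{sec:planar}

In this section and the next one, $1\le\beta<3/2$. Fix nonzero orthogonal $k,p\in\Z^{3}$. Let $W=W(k,p)$ be the positive multiple of $p\sin(k\cdot x)$ having unit norm in $\Hs$. We study \eqref{eq:linear} with the control
\begin{equation}\label{eq:shear}
v(t,x)=\frac{2\kappa(t)}{nF(\ell)}\cos(p\cdot x)\,k,
\end{equation}
where $\kappa$ is a smooth real function.

In the coordinates $X:=k\cdot x/|k|$ and $Y:=p\cdot x/|p|$ we have $v=(U(t,Y),0)$. For a planar field $w=(-\partial_{Y}\psi,\partial_{X}\psi)$ with $\psi=\psi(X,Y)$ and vorticity $\omega=\Delta\psi$, the field $C(v,w)$ is also planar, and its vorticity is
\begin{equation}\label{eq:curl}
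\partial_{X}\Big[U\big(F(\ell)\omega+\ell\bar\psi\big)+(1-\sigma)\,\partial_{Y}U\,\partial_{Y}\big(F(\ell)\psi-\bar\psi\big)\Big].
\end{equation}
Consider the planar fields with
\[
\omega=\operatorname{Re}\sum_{j\in\Z}(-i)^{|j|}y_{|j|}e^{i(k+jp)\cdot x},\qquad y_{j}\in\R.
\]
Here $W$ corresponds to a positive multiple of $y=(1,0,0,\ldots)$. By \eqref{eq:curl}, these fields form an invariant subspace for \eqref{eq:linear}, on which the equation reads
\[
\dot y_{0}=-\mu_{0}y_{0}-2\kappa d^{-}_{1}y_{1},\qquad
\dot y_{j}=-\mu_{j}y_{j}+\kappa d^{+}_{j-1}y_{j-1}-\kappa d^{-}_{j+1}y_{j+1}\quad(j\ge1).
\]
The coefficients are
\[
\mu_{j}:=\mu(n+j^{2}\ell),\qquad d^{\pm}_{j}:=1-\frac{\ell\,\big(\rho_{j}\mp(1-\sigma)j(1-\rho_{j})\big)}{n+j^{2}\ell},\qquad \rho_{j}:=\frac{F(n+j^{2}\ell)}{F(\ell)}.
\]
For $j\ge1$ we have $0<\rho_{j}\le1$, and therefore
\begin{equation}\label{eq:dbounds}
d^{-}_{j}\le1\quad\text{and}\quad|d^{\pm}_{j}-1|\le\frac{j\ell}{n+j^{2}\ell}<\frac1j.
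\end{equation}
The remaining coefficient $d^{+}_{0}=1-\rho_{0}\ell/n$ lies in $[1-\ell/n,1]$ if $\ell<n$, and it does not exceed $1-\ell/n$ if $\ell>n$.

Assume that $\ell\ne n$ and let $\epsilon$ be the sign of $n-\ell$. Put $z_{j}:=\gamma_{j}y_{j}$, where
\[
\gamma_{0}:=1,\qquad\gamma_{1}:=\sqrt{2d^{-}_{1}/|d^{+}_{0}|},\qquad\gamma_{j+1}:=\gamma_{j}\sqrt{d^{-}_{j+1}/d^{+}_{j}}\quad(j\ge1).
\]
By \eqref{eq:dbounds}, $\gamma_{j}$ and $\gamma_{j}^{-1}$ grow at most polynomially. So smooth fields correspond to rapidly decreasing sequences $z$. We arrive at the system
\begin{equation}\label{eq:chain}
\begin{split}
\dot z_{0}&=-\mu_{0}z_{0}-\kappa c_{0}z_{1},\\
\dot z_{1}&=-\mu_{1}z_{1}+\epsilon\kappa c_{0}z_{0}-\kappa c_{1}z_{2},\\
\dot z_{j}&=-\mu_{j}z_{j}+\kappa c_{j-1}z_{j-1}-\kappa c_{j}z_{j+1}\quad(j\ge2),
\end{split}
\end{equation}
where $c_{0}:=(2|d^{+}_{0}|d^{-}_{1})^{1/2}$ and $c_{j}:=(d^{+}_{j}d^{-}_{j+1})^{1/2}\le\sqrt2$ for $j\ge1$.

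\subsection{Neutral modes}

A solution bounded in the past comes from the long-wave instability of Kolmogorov flows, which was found for the Navier--Stokes equations by L.D.~Meshalkin and Ya.G.~Sinai \cite{MeSi}.

\begin{lemma}\label{lem:start}
Suppose that $\ell\ge3n$. Then there exist $v\in C^{\infty}_{b}$ and a smooth solution $w$ of \eqref{eq:linear} on $\R$ such that $v$ and $w$ do not depend on $t$ for $t\le0$ and $v=0$ for $t\ge1$. Moreover, for some $c>0$, the field $w(1)-cW$ contains only frequencies with $|\zeta|^{2}>n$.
\end{lemma}
\begin{proof}
Here $\epsilon=-1$, $\mu_{1}\ge4\mu_{0}$ and $c_{0}^{2}\ge2(\ell-n)/(\ell+n)\ge1$. On square-summable sequences indexed by $j\ge1$, consider $M:=\operatorname{diag}(\mu_{j})$ and the bounded skew-symmetric operator $S$ given by
\[
(Sa)_{1}=c_{1}a_{2},\qquad(Sa)_{j}=c_{j}a_{j+1}-c_{j-1}a_{j-1}\quad(j\ge2).
\]
For constant $\kappa$, put $a(\kappa):=(M+\kappa S)^{-1}(1,0,\ldots)$. This sequence depends continuously on $\kappa$. It decreases rapidly, because $\mu_{j}|a_{j}|\le\sqrt2\,|\kappa|(|a_{j-1}|+|a_{j+1}|)$ for $j\ge2$. The formulas $z_{0}=1$ and $z_{j}=-\kappa c_{0}a_{j}(\kappa)$, $j\ge1$, define an equilibrium of \eqref{eq:chain} provided that
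\begin{equation}\label{eq:neutral}
\kappa^{2}c_{0}^{2}a_{1}(\kappa)=\mu_{0}.
\end{equation}
We have $a_{1}=(Ma,a)\ge\mu_{1}\|a\|^{2}$ and $1=\mu_{1}a_{1}+\kappa c_{1}a_{2}\le(\mu_{1}^{2}+2\kappa^{2})^{1/2}\|a\|$. So the left-hand side of \eqref{eq:neutral} is at least $\mu_{1}/3>\mu_{0}$ at $\kappa=\mu_{1}$. It vanishes at $\kappa=0$. Hence \eqref{eq:neutral} has a root $\kappa_{*}$.

Take a smooth $\kappa(t)$ equal to $\kappa_{*}$ for $t\le0$ and to $0$ for $t\ge1$. Let $z(t)$ be the solution which coincides with the above equilibrium for $t\le0$. For $V:=\sum_{j\ge1}z_{j}^{2}-z_{0}^{2}$, the terms containing $\kappa$ cancel and we get
\[
\tfrac12\dot V=\mu_{0}z_{0}^{2}-\sum_{j\ge1}\mu_{j}z_{j}^{2}\le-\mu_{0}V.
\]
At the equilibrium $\dot V=0$, so that $V(0)\le\mu_{0}/\mu_{1}-1<0$. Therefore $V(t)<0$ for all $t$. In particular, $z_{0}$ never vanishes and $z_{0}(1)>0$.
\end{proof}

\subsection{Passage to a higher shell}

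For $\ell$ much smaller than $n$, a weak shear rotates the plane of the first two coordinates in \eqref{eq:chain}. An invariant cone keeps the other coordinates small during the rotation.

\begin{lemma}\label{lem:ascent}
There exist constants $D$ and $K_{r}$, $r\ge0$, depending only on the parameters of \eqref{eq:model}, with the following property. For every admissible pair $(k,p)$ there is a control $v$ of the form \eqref{eq:shear} with $\kappa\in C^{\infty}_{c}(0,D)$ such that
\begin{equation}\label{eq:size}
\|v\|_{C^{r}}\le K_{r}\,n^{\beta-3/2}\,\ell^{1+\theta+r/2}\quad\text{for all }r\ge0,
\end{equation}
and the solution with $w(0)=W$ satisfies $z_{0}(D)=0$ and $z_{1}(D)\ne0$.
\end{lemma}
\begin{proof}
Here $\epsilon=1$. Since $j\ell/(n+j^{2}\ell)\le\frac12\sqrt{\ell/n}$, all $d^{\pm}_{j}$ lie in $[0.99,1.01]$. Thus $c_{0}\ge1.4$ and $c_{1}\le1.01$. Put $g:=\mu_{1}-\mu_{0}$. Then $\nu\le g\le2\nu n^{\beta-1}\ell$, and the convexity of $\mu$ gives $\mu_{j}-\mu_{0}\ge4g$ for $j\ge2$.

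Put $D:=42+20\pi/\nu$. Fix $\chi\in C^{\infty}_{c}(0,D)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,D-1]$. We take
\[
\kappa(t):=\tfrac12\,s\,g\,\chi(t),\qquad s\in[0,1].
\]
Then \eqref{eq:size} holds for every $s$.

Replace $z$ by $e^{\mu_{0}t}z$ and put $r^{2}:=z_{0}^{2}+z_{1}^{2}$ and $R^{2}:=\sum_{j\ge2}z_{j}^{2}$. From \eqref{eq:chain} we obtain
\[
\tfrac12\tfrac{d}{dt}r^{2}\ge-gr^{2}-\kappa c_{1}rR,\qquad\tfrac12\tfrac{d}{dt}R^{2}\le-4gR^{2}+\kappa c_{1}rR.
\]
Since $17\kappa c_{1}\le9g$, the form $V:=16R^{2}-r^{2}$ satisfies
\[
\tfrac12\dot V+2gV\le-g\,(32R^{2}-9rR+r^{2})\le0.
\]
As $V(0)<0$, we have $R<r/4$ at all times, and in particular $r>0$.

So we may write $z_{0}=r\cos\vartheta$ and $z_{1}=r\sin\vartheta$, where $\vartheta(0)=0$ and $\vartheta$ is continuous in $(t,s)$. The angle satisfies
\[
\dot\vartheta=\kappa c_{0}-g\sin\vartheta\cos\vartheta-\kappa c_{1}\frac{z_{0}z_{2}}{r^{2}}\ge\kappa\Big(c_{0}-\frac{c_{1}}4\Big)-\frac g2\ge1.1\,\kappa-\frac g2.
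\]
For $s=1$, this gives $\dot\vartheta\ge g/20$ on $[1,D-1]$ and $\dot\vartheta\ge-g$ elsewhere. Hence $\vartheta(D)\ge g\pi/\nu\ge\pi$. For $s=0$ we have $\vartheta\equiv0$. Consequently, $\vartheta(D)=\pi/2$ for some $s$.
\end{proof}

\section{Controllability of the lower modes}\label{sec:control}

Let $(k,p)$ be admissible and put $m:=n+\ell$. The control from Lemma \ref{lem:ascent} takes $W$ to a field without frequencies below the shell $|\zeta|^{2}=m$. An error in the initial state may excite such frequencies, and they would dominate later. We are going to show that small corrections of the control allow us to prescribe all of them.

\subsection{Null modes}

Let $a$ be a unit normal to the plane spanned by $k$ and $p$. For a nonzero lattice vector $q$ in this plane, put $e_{q}:=a\times q$. A \textit{mode} is a pair $(\zeta,b)$, where $\zeta\in\Z^{3}$ and $b\in\mathbb{C}^{3}$ are nonzero and $b\cdot\zeta=0$.\footnote{The dot product of complex vectors is bilinear throughout.}

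Suppose that $\xi:=\zeta+q\ne0$ and $h\in\mathbb{C}^{3}$ satisfies $h\cdot\xi=0$. By the definition of $C$, the mean value of $C(he^{-i\xi\cdot x},e_{q}e^{iq\cdot x})\cdot be^{i\zeta\cdot x}$ equals $-iF(|q|^{2})\,h\cdot T_{q}$, where
\begin{equation}\label{eq:T}
T_{q}:=(\zeta\cdot e_{q})\,b-\rho\,(b\cdot e_{q})\,q+\sigma(\rho-1)(b\cdot q)\,e_{q},\qquad\rho:=\frac{F(|\xi|^{2})}{F(|q|^{2})}.
\end{equation}
We say that the mode is \textit{$q$-null} if $T_{q}\in\mathbb{C}\xi$.

This notion will be used in the following way. Let $E=\sum_{q}E_{q}e_{q}e^{iq\cdot x}$ and $\psi=\sum_{\zeta}b_{\zeta}e^{i\zeta\cdot x}$ be trigonometric polynomials in $\Hs$, written with nonzero coefficients. We say that $\psi$ \textit{annihilates} $E$ if $\langle C(h,E),\psi\rangle=0$ for all trigonometric polynomials $h\in\Hs$. Suppose that this holds and that a nonzero vector has exactly one representation $\zeta+q$ by frequencies of $\psi$ and $E$. Then $(\zeta,b_{\zeta})$ is $q$-null.

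\begin{lemma}\label{lem:null0}
Let $\sigma=0$ and let $(\zeta,b)$ be $q$-null.
\begin{enumerate}
\item[1)] If $\zeta\cdot e_{q}\ne0$, then $b$ is a multiple of $\zeta+(1+\rho)q$ and $|\zeta|^{2}+(1+\rho)\,\zeta\cdot q=0$.
\item[2)] If $\zeta\cdot e_{q}=0$, then $b\cdot e_{q}=0$ or $\zeta$ is parallel to $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_{q}=c(\zeta+q)$. In item 1), the product with $e_{q}$ gives $c=b\cdot e_{q}$. Hence $(\zeta\cdot e_{q})b=c(\zeta+(1+\rho)q)$ with $c\ne0$, and the second claim follows from $b\cdot\zeta=0$. In item 2), we have $-\rho(b\cdot e_{q})q=c(\zeta+q)$, which gives the conclusion.
\end{proof}

\begin{lemma}\label{lem:null1}
Let $\sigma=1$ and let $(\zeta,b)$ be a mode such that $\zeta\cdot q\ge0$ and $\zeta$ is not parallel to $q$.
\begin{enumerate}
\item[1)] If $\zeta\cdot a=0$, then the mode is not $q$-null.
\item[2)] If $\zeta\cdot a\ne0$, then the mode cannot be both $q$-null and $(-q)$-null.
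\end{enumerate}
\end{lemma}
\begin{proof}
Put $e:=e_{q}$, $Q:=|q|^{2}=|e|^{2}$, $\eta:=\zeta\cdot e$, $s:=\zeta\cdot q$, $b_{e}:=b\cdot e$ and $b_{q}:=b\cdot q$. Since $|\zeta+q|>|q|$ and $F$ is strictly decreasing, we have $\rho<1$. Suppose that the mode is $q$-null, that is,
\begin{equation}\label{eq:plus}
\eta b-\rho b_{e}q+(\rho-1)b_{q}e=c(\zeta+q).
\end{equation}

In item 1) we have $\eta\ne0$, and the product of \eqref{eq:plus} with $a$ gives $b\cdot a=0$. So we may take $b=a\times\zeta$, and then $b_{e}=s$ and $b_{q}=-\eta$. The product of \eqref{eq:plus} with $a\times(\zeta+q)$ becomes $\eta(|\zeta+q|^{2}-\rho Q)=0$, which is impossible.

In item 2), assume first that $\eta=0$. The product of \eqref{eq:plus} with $a$ gives $c=0$, so $b_{e}=b_{q}=0$. Together with $b\cdot\zeta=0$ this yields $b=0$, a contradiction.

Now let $\eta\ne0$. The products of \eqref{eq:plus} with $e$ and $q$ are
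\begin{equation}\label{eq:products}
\eta b_{e}-(1-\rho)Qb_{q}=c\eta,\qquad\eta b_{q}-\rho Qb_{e}=c(Q+s).
\end{equation}
If the mode is also $(-q)$-null, then for some $\rho'>0$ and some $c'$ we have
\begin{equation}\label{eq:minus}
\eta b+\rho'b_{e}q-(\rho'-1)b_{q}e=c'(\zeta-q).
\end{equation}
The products of \eqref{eq:plus} and \eqref{eq:minus} with $a$ show that $c'=c$. Subtracting the two identities, we get
\[
2c=-(\rho+\rho')b_{e},\qquad(\rho+\rho'-2)b_{q}=0.
\]
If $b_{q}=0$, then \eqref{eq:products} gives $c=b_{e}$. Hence $c=b_{e}=0$, and \eqref{eq:plus} gives $b=0$. If $b_{q}\ne0$, then $\rho+\rho'=2$ and $c=-b_{e}$. Eliminating $b_{e}$ from \eqref{eq:products}, we obtain
\[
2\eta^{2}=-(1-\rho)Q\,\big((1-\rho)Q+s\big)<0.
\]
Both cases are impossible.
\end{proof}

\subsection{Transitions between shells}

Let $v^{\circ}$ be the control from Lemma \ref{lem:ascent}, shifted in time to the interval $(1,T)$, where $T:=D+1$. Put $U^{\circ}:=U_{v^{\circ}}$ and $w^{\circ}(t):=U^{\circ}(t,0)W$. For $t\in[0,1]$, the field $w^{\circ}(t)$ is a positive multiple of $W$. For $t\ge T$ we have $P_{<m}w^{\circ}(t)=0$, and
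\begin{equation}\label{eq:cell}
\lim_{t\to+\infty}e^{\mu(m)t}w^{\circ}(t)=E=\sum_{q\in\{\pm k\pm p\}}E_{q}e_{q}e^{iq\cdot x}
\end{equation}
with four nonzero coefficients $E_{q}$.

For $\tau>T$ and $h\in C^{\infty}_{b}$ compactly supported in $(0,\tau)\times\T^{3}$, put
\[
\mathcal{L}_{\tau}h:=-P_{<m}\int_{0}^{\tau}U^{\circ}(\tau,t)\,C(h(t),w^{\circ}(t))\,dt.
\]
This is the derivative of $v\mapsto P_{<m}U_{v}(\tau,0)W$ at $v^{\circ}$ in the direction $h$.

\begin{proposition}\label{prop:onto}
For some $\tau>T$, the range of $\mathcal{L}_{\tau}$ is the whole space $P_{<m}\Hs$.
\end{proposition}
\begin{proof}
With each $\varphi_{T}\in P_{<m}\Hs$ we associate the adjoint solution
\[
\varphi(t):=U^{\circ}(T,t)^{*}\varphi_{T}\quad(0\le t\le T),\qquad\varphi(t):=e^{(t-T)\cA}\varphi_{T}\quad(t\ge T).
\]
If $\mathcal{L}_{\tau}$ is not onto, then some $\varphi_{T}\ne0$ satisfies
\begin{equation}\label{eq:annih}
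\langle C(h,w^{\circ}(t)),\varphi(t)\rangle=0\quad\text{for all trigonometric polynomials }h\in\Hs
\end{equation}
and all $t\in[0,\tau]$. The vectors $\varphi_{T}$ with this property form a finite-dimensional space which decreases with $\tau$. So, if the proposition fails, some $\varphi_{T}\ne0$ satisfies \eqref{eq:annih} for all $t\ge0$.

Let $\psi$ be the nonzero component of $\varphi_{T}$ on its highest shell. Letting $t\to+\infty$ in \eqref{eq:annih} and using \eqref{eq:cell}, we see that $\psi$ annihilates $E$. Since $\psi$ is real, it has a mode $(\zeta,b)$ with $\zeta\cdot p\ge0$. The sets of frequencies of $E$ and $W$ do not depend on the sign of $k$, so we may also assume that $\zeta\cdot k\ge0$. Put
\[
q:=k+p,\qquad q':=-k+p.
\]
The vectors $\zeta+q$ and $\zeta+q'$ are nonzero because $|\zeta|^{2}<m$. Any other representation of $\zeta+q$ would involve one of the frequencies $\zeta+2k$, $\zeta+2p$, $\zeta+2q$. These are longer than $\zeta$, so they do not occur in $\psi$. Hence $(\zeta,b)$ is $q$-null.

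\textit{The case $\sigma=0$.} Since $\zeta\cdot q\ge0$, item 1) of Lemma \ref{lem:null0} forces $\zeta\cdot e_{q}=0$. Thus $\zeta=\gamma q+(\zeta\cdot a)a$ with $0\le\gamma<1$. Now $|\zeta-2k|^{2}-|\zeta|^{2}=4n(1-\gamma)>0$, and the vectors $\zeta+2p$ and $\zeta+2q'$ are also longer than $\zeta$. So $(\zeta,b)$ is $q'$-null as well.

If $\gamma=0$, item 2) of Lemma \ref{lem:null0} gives $b\cdot e_{q}=b\cdot e_{q'}=0$. Together with $b\cdot\zeta=0$ this yields $b=0$, which is impossible. If $\gamma>0$, then $\zeta\cdot e_{q'}\ne0$. By item 1), $b$ is a multiple of $\zeta+(1+\rho')q'$, where $\rho':=F(|\zeta+q'|^{2})/F(m)$, and
\begin{equation}\label{eq:gamma}
|\zeta|^{2}+(1+\rho')\,\zeta\cdot q'=0.
\end{equation}
In particular, $b\cdot e_{q}\ne0$, and item 2) gives $\zeta=\gamma q$. Since $q\cdot q'=\ell-n$ and $m\le2(n-\ell)$, we have $|\zeta+q'|^{2}<m$, so that $\rho'\ge1$. Then \eqref{eq:gamma} gives $\gamma m=(1+\rho')(n-\ell)\ge m$, contradicting $\gamma<1$.

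\textit{The case $\sigma=1$.} Here we also use \eqref{eq:annih} for $t\in[0,1]$, where it reads
\[
\langle C(h,W),e^{-(1-t)\cA}\varphi(1)\rangle=0.
\]
For each $h$ this is a finite sum of exponentials in $t$. Hence the component of $\varphi(1)$ on each shell annihilates $W$. Let $\zeta'$ be a frequency of $\varphi(1)$ with $|\zeta'\cdot k|\ne n$. Then $\zeta'\pm k\ne0$ and $|\zeta'\pm2k|\ne|\zeta'|$, so the corresponding mode is both $k$-null and $(-k)$-null. By Lemma \ref{lem:null1}, $\zeta'$ is parallel to $k$, and so it is an integer multiple of the primitive vector $k$.

Thus all frequencies of $\varphi(1)$ belong to the set
\[
\mathcal{Z}:=\{\zeta'\in\Z^{3}\ :\ \zeta'\cdot k\in n\Z\setminus\{0\}\}.
\]
The control $v^{\circ}$ has only the frequencies $\pm p$, which are orthogonal to $k$. So the Fourier projector onto the complement of $\mathcal{Z}$ commutes with $U^{\circ}(T,1)^{*}$. By (U4), all frequencies of $\varphi_{T}$ belong to $\mathcal{Z}$.

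In particular, $\zeta\in\mathcal{Z}$. Since $|\zeta|^{2}<n+\ell$ and $\zeta\cdot k\ge0$, we get $\zeta=k+y$ with $y\in\Z^{3}$, $y\cdot k=0$ and $|y|^{2}<\ell$. The integer vector $y\times p$ is parallel to $k$, and its length is less than $\ell\le|k|$. As $k$ is primitive, $y\times p=0$. Therefore $\zeta=k+\gamma p$ with $0\le\gamma<1$. By item 1) of Lemma \ref{lem:null1}, the mode $(\zeta,b)$ is not $q$-null, and we again have a contradiction.
\end{proof}

\begin{corollary}\label{cor:step}
Let $(k,p)$ be admissible, $W'\in P_{<m}\Hs$ and $j\ge1$. Then there exist $\tau,\delta,G>0$ with the following property. For every $w_{0}\in\Hs$ with $|w_{0}-W|<\delta$ there is $v\in C^{\infty}_{b}$, compactly supported in $(0,\tau)\times\T^{3}$, such that
\begin{enumerate}
\item[1)] $P_{<m}U_{v}(\tau,0)w_{0}=cW'$ for some $c>0$;
\item[2)] $\|U_{v}(t,0)\|\le G$ for $t\in[0,\tau]$;
\item[3)] $\|v\|_{C^{r}}\le K_{r}\,n^{\beta-3/2}\ell^{1+\theta+r/2}+1/j$ for $0\le r\le j$.
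\end{enumerate}
\end{corollary}
\begin{proof}
Take $\tau$ from Proposition \ref{prop:onto} and $h_{1},\ldots,h_{d}$ such that the vectors $\mathcal{L}_{\tau}h_{i}$ form a basis of $P_{<m}\Hs$. For $y\in\R^{d}$ put $v_{y}:=v^{\circ}+\sum y_{i}h_{i}$ and
\[
\Phi(y,w_{0},c):=P_{<m}U_{v_{y}}(\tau,0)w_{0}-cW'.
\]
By (U3), $\Phi$ is smooth. It vanishes at $(0,W,0)$, where its derivative in $y$ is invertible. The Implicit Function Theorem gives a continuous solution $y=y(w_{0},c)$ of $\Phi=0$ near $(W,0)$ with $y(W,0)=0$. For sufficiently small $\delta$ and $c>0$, the control $v_{y}$ satisfies item 1) by construction, item 2) by (U1) and item 3) by \eqref{eq:size}.
\end{proof}

\section{Nonexistence of inertial manifolds}\label{sec:main}

\subsection{Superexponential convergence}

We can now join the transitions into a single complete solution.

\begin{theorem}\label{th:main}
Let $\nu,\alpha,\theta>0$, $\sigma\in\{0,1\}$ and $1\le\beta<3/2$. Then there exist $f\in C^{\infty}_{b}$ and two solutions $u^{+},u^{-}\in C^{\infty}_{b}$ of \eqref{eq:abstract} with the following properties:
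\begin{enumerate}
\item[1)] $u^{+}(t)\ne u^{-}(t)$ for all $t\in\R$;
\item[2)] $e^{\Lambda t}|u^{+}(t)-u^{-}(t)|_{s}\to0$ as $t\to+\infty$ for all $\Lambda,s\in\R$;
\item[3)] for every $N$ there are arbitrarily large $t$ with $P_{<N}u^{+}(t)=P_{<N}u^{-}(t)$;
\item[4)] $f$ and $u^{\pm}$ do not depend on $t$ for $t\le0$ and tend to zero with all derivatives as $t\to+\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the pairs $(k_{j},p_{j})$ from Corollary \ref{cor:chain}, and put $W_{j}:=W(k_{j},p_{j})$ and $\lambda_{j}:=\mu(n_{j})$. By \eqref{eq:chainpairs}, Corollary \ref{cor:step} applies to $(k_{j},p_{j})$, $W'=W_{j+1}$ and the index $j$. Let $\tau_{j},\delta_{j},G_{j}$ be the resulting constants.

We will construct times $1=s_{1}<t_{1}<s_{2}<t_{2}<\ldots$, a control $v$ and a solution $w$ of \eqref{eq:linear} such that, for some $a_{j}>0$,
\begin{equation}\label{eq:induction}
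w(s_{j})-a_{j}W_{j}\ \text{ contains only frequencies with }|\zeta|^{2}>n_{j}.
\end{equation}
On $(-\infty,1]$ we use Lemma \ref{lem:start} for $k_{1}$ and a large positive multiple of $p_{1}$. This gives \eqref{eq:induction} for $j=1$.

Suppose that $v$ and $w$ are defined up to the time $s_{j}$. Put $v:=0$ on $[s_{j},t_{j}]$, where $t_{j}\ge s_{j}+1$ is to be chosen. On this interval,
\begin{equation}\label{eq:waiting}
P_{<n_{j}}w(t)=0\quad\text{and}\quad|w(t)|\le e^{-\lambda_{j}(t-s_{j})}|w(s_{j})|.
\end{equation}
Moreover, $w(t_{j})/|w(t_{j})|\to W_{j}$ as $t_{j}\to+\infty$. So we may fix $t_{j}$ such that
\begin{equation}\label{eq:choice}
\Big|\frac{w(t_{j})}{|w(t_{j})|}-W_{j}\Big|<\delta_{j}\quad\text{and}\quad G_{j}|w(t_{j})|\le e^{-\lambda_{j}(t_{j}+\tau_{j})/2}.
\end{equation}
Put $s_{j+1}:=t_{j}+\tau_{j}$. On $[t_{j},s_{j+1}]$ we use the time shift of the control given by Corollary \ref{cor:step} for $w_{0}=w(t_{j})/|w(t_{j})|$. Then $P_{<n_{j}+\ell_{j}}w(s_{j+1})$ is a positive multiple of $W_{j+1}$. Since $n_{j}+\ell_{j}>n_{j+1}$, we obtain \eqref{eq:induction} for $j+1$.

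The resulting control is smooth on $\R\times\T^{3}$. For $j\ge r$, its $C^{r}$ norm over $[s_{j},s_{j+1}]\times\T^{3}$ does not exceed
\[
K_{r}\,n_{j}^{\beta-3/2}\,\ell_{j}^{1+\theta+r/2}+1/j.
\]
This tends to zero as $j\to\infty$, because $\beta<3/2$ and $\ell_{j}=n_{j}^{o(1)}$. Thus $v\in C^{\infty}_{b}$, and $v$ tends to zero with all derivatives as $t\to+\infty$.

By \eqref{eq:choice}, $|w(t)|\le e^{-\lambda_{j}t/2}$ on $[t_{j},s_{j+1}]$. By \eqref{eq:waiting} with the index $j+1$, the same estimate holds on $[s_{j+1},t_{j+1}]$. Since $\lambda_{j}\to\infty$, the norm $|w(t)|$ decays faster than any exponential. By (U2) and \eqref{eq:linear}, so do all derivatives of $w$. In particular, $w\in C^{\infty}_{b}$. Finally, $w$ never vanishes, since $w(s_{j})\ne0$ for all $j$.

Put $u^{\pm}:=v\pm w$ and define $f$ by \eqref{eq:force}. Items 1), 2) and 4) follow from the above, and item 3) follows from \eqref{eq:waiting}.
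\end{proof}

For a time-dependent force, an inertial manifold is a family of sets $\mathfrak{M}(t)\subset\Hs^{s}$, $t\in\R$. We only need the following two of its usual properties.\footnote{Neither invariance nor an exponential rate of attraction is required. If \eqref{eq:abstract} is first modified outside an absorbing ball, as is customary, then $u^{\pm}$ remain solutions and the argument is unchanged.}
\begin{enumerate}
\item[(M1)] There exist a bounded operator $P$ of finite rank in $\Hs^{s}$ and $L>0$ such that $|u-u'|_{s}\le L|P(u-u')|_{s}$ for all $t\in\R$ and $u,u'\in\mathfrak{M}(t)$.
\item[(M2)] For every solution $u\in C^{\infty}_{b}$ and every $t$, the point $u(t)$ belongs to the closure of $\mathfrak{M}(t)$.
\end{enumerate}
Property (M1) holds for uniformly Lipschitz graphs over a finite-dimensional subspace. Property (M2) holds whenever the family attracts bounded sets in the pullback sense, and hence also when it attracts them uniformly in the initial time.

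\begin{corollary}\label{cor:main}
For the force from Theorem \ref{th:main} and any $s\in\R$, no family satisfies both \textup{(M1)} and \textup{(M2)}. In particular, for every viscosity and filter width, each of the three-dimensional Navier--Stokes-$\alpha$ and Leray-$\alpha$ models has no inertial manifold for some force in $C^{\infty}_{b}$.
\end{corollary}
\begin{proof}
The two properties give $|w(t)|_{s}\le L|Pw(t)|_{s}$ for $w=u^{+}-u^{-}$ and all $t$. By items 1) and 3) of Theorem \ref{th:main}, the unit vectors $w(t)/|w(t)|_{s}$ tend weakly to zero in $\Hs^{s}$ along a sequence of times. Their images under $P$ then tend to zero in norm, which is a contradiction.
\end{proof}

\begin{remark}
Nonlinear reductions are excluded too. Let $\Psi_{t}\colon\Hs^{s}\to\R^{d}$ be H\"older continuous uniformly in $t$. Suppose that $y^{\pm}(t):=\Psi_{t}(u^{\pm}(t))$ solve one ordinary differential equation with a uniform Lipschitz constant $L$. Then $|y^{+}(t_{0})-y^{-}(t_{0})|\le e^{L(t-t_{0})}|y^{+}(t)-y^{-}(t)|$ for $t\ge t_{0}$. By item 2) of Theorem \ref{th:main}, $y^{+}\equiv y^{-}$, so the maps $\Psi_{t}$ do not separate the two solutions.
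\end{remark}

\subsection{Sharpness via the Spatial Averaging}

To see that the restriction on $\beta$ cannot be relaxed, we adapt the known cone estimate (see \cite{GG,KLSZ}) to \eqref{eq:linear}. It rests on the following result of J.~Mallet-Paret and G.R.~Sell \cite{MS} (see also \cite{Zelik}). For every $K>0$ there are arbitrarily large integers $N$ such that any two distinct points of the set $\{\zeta\in\Z^{3}:\big||\zeta|^{2}-N\big|\le K\}$ are at distance at least $K$.

\begin{theorem}\label{th:sharp}
Let $\beta\ge3/2$ and let $\mathcal{B}$ be a bounded subset of $C^{\infty}_{b}$. Then there exist $N$ and $\Lambda$ such that any two distinct solutions $u^{\pm}\in\mathcal{B}$ of \eqref{eq:abstract} with a common force satisfy
\[
|u^{+}(t)-u^{-}(t)|\le\sqrt2\,|P_{<N}(u^{+}(t)-u^{-}(t))|\quad\text{for all }t\in\R
\]
and $\liminf_{t\to+\infty}e^{\Lambda t}|u^{+}(t)-u^{-}(t)|>0$.
\end{theorem}
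\begin{proof}
The fields $v:=(u^{+}+u^{-})/2$ and $w:=u^{+}-u^{-}$ satisfy \eqref{eq:linear}. Denote their Fourier coefficients by $v_{\zeta}$ and $w_{\zeta}$. There is an even summable function $b$ on $\Z^{3}$, depending only on $\mathcal{B}$, such that $6|\xi|^{3/2}|v_{\xi}(t)|\le b(\xi)$. For distinct nonzero $\zeta,\zeta'\in\Z^{3}$ we have
\[
2(|\zeta-\zeta'|+|\zeta'|)\le6|\zeta-\zeta'|^{3/2}(|\zeta||\zeta'|)^{1/2}.
\]
Since $F\le1$, it follows that
\begin{equation}\label{eq:symbol}
|C(v,w)_{\zeta}|\le\sum_{\zeta'\ne\zeta}b(\zeta-\zeta')\,(|\zeta||\zeta'|)^{1/2}\,|w_{\zeta'}|.
\end{equation}
Choose $K$ such that $K^{-1/2}\sum_{\xi}b(\xi)+\sum_{|\xi|\ge K}b(\xi)\le\nu/4$, and take the corresponding $N\ge2$. Put
\[
\Lambda:=\tfrac12\big(\mu(N-1)+\mu(N)\big),\qquad V:=|w-P_{<N}w|^{2}-|P_{<N}w|^{2}.
\]
Let $D_{\zeta}:=\max\{|\zeta|^{2}-N+1,\,N-|\zeta|^{2}\}\ge1$ and $y_{\zeta}:=(|\zeta|D_{\zeta})^{1/2}|w_{\zeta}|$.

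For $\lambda\ge\lambda'\ge0$ we have $\mu(\lambda)-\mu(\lambda')\ge\nu\lambda^{\beta-1}(\lambda-\lambda')$. As $\beta\ge3/2$, this gives $|\mu(|\zeta|^{2})-\Lambda|\ge\frac\nu2|\zeta|D_{\zeta}$. Together with \eqref{eq:symbol}, we obtain
\[
\tfrac12\dot V+\Lambda V\le-\frac\nu2\sum_{\zeta}y_{\zeta}^{2}+\sum_{\zeta\ne\zeta'}\frac{b(\zeta-\zeta')}{(D_{\zeta}D_{\zeta'})^{1/2}}\,y_{\zeta}y_{\zeta'}.
\]
In each term of the last sum, $D_{\zeta}D_{\zeta'}>K$ or $|\zeta-\zeta'|\ge K$. By the Young inequality for convolutions, this sum is at most $\frac\nu4\sum y_{\zeta}^{2}$. Hence
\[
\frac{d}{dt}\big(e^{2\Lambda t}V\big)\le-\frac\nu2e^{2\Lambda t}|w|^{2}.
\]
Since $w$ is bounded, we may integrate from $-\infty$. This gives $V\le0$, which is the first claim. It also gives
\[
e^{2\Lambda t}|w(t)|^{2}\ge-e^{2\Lambda t}V(t)\ge\frac\nu2\int_{-\infty}^{t}e^{2\Lambda s}|w(s)|^{2}\,ds,
\]
and the second claim follows because $w\not\equiv0$.
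\end{proof}

\end{document}
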